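# The converse problem for strongly competing Lotka–Volterra systems with many species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Felli constructed coexistence states of $k$ strongly competing species on $k$ balls joined by thin corridors, starting from a nondegenerate local minimizer in each ball. We remove both the special geometry and the minimality. For symmetric competition, every nondegenerate segregated state on any bounded open set is the limit of a locally unique family of equilibria. The state may have arbitrary junctions, and the result is uniform under singular perturbations of the domain. We identify the limit of the linearized spectrum, and hence the exact number of unstable eigenvalues. Existence also holds near degenerate isolated local minimizers.

## 1. Introduction

Let $N,k\ge2$, let $a_{ij}=a_{ji}>0$ for $i\ne j$, and put $a_{ii}=0$. All domains lie in a fixed ball $D\subset\mathbb R^N$, and functions are extended by zero. The functions $f_i(x,s)$, $s\geq0$, are measurable in $x$ and $C^1$ in $s$. We assume that $f_i(x,0)=0$ and that $\partial_sf_i$ is bounded for bounded $s$. On an open set $\Omega$ we consider
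$$-\Delta u_i=f_i(x,u_i)-\kappa u_i\sum_j a_{ij}u_j,\qquad 0\le u_i\in H^1_0(\Omega)\cap L^\infty .\tag{LV}$$

Write $\hat u_i=u_i-\sum_{j\ne i}u_j$. Call $U$ *segregated* if $U_i\ge0$ and $U_iU_j=0$ for $i\neq j$. Limits of uniformly bounded solutions as $\kappa\to\infty$ belong to the class $\mathcal S(\Omega)$ of Conti, Terracini and Verzini. It consists of the bounded segregated $U\in H^1_0(\Omega)^k$ such that
$$-\Delta U_i\le f_i(x,U_i),\qquad -\Delta\hat U_i\ge f_i(x,U_i)-\sum_{j\ne i}f_j(x,U_j).$$
Its elements are locally Lipschitz [CTV]. The *converse problem* asks which of them are limits of solutions of (LV).

### Known results

* Conti and Felli [CF] take $a_{ij}=1$ and $k$ balls joined by thin corridors, each ball carrying a nondegenerate local minimizer. They obtain a locally unique element of $\mathcal S$, in which no species invades the ball of another, and solutions of (LV) converging to it. They do not prove uniqueness or stability at finite $\kappa$.
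* For $k=2$, Dancer and Du [DD] solved the converse problem near nondegenerate profiles, and Dancer and Guo [DG] studied uniqueness and stability. In this case the limit problem is a scalar equation for $U_1-U_2$.
* For $k\ge3$, Li and Terracini [LT] recently solved the converse problem for logistic $f_i$ on an interval and for radial profiles on a ball. There only two species meet at each interface. They allow asymmetric coefficients and obtain the sharp rate $\kappa^{-1/3}$.
* Wang and Zhang [WZ] proved uniqueness for $f_i=0$ with prescribed boundary data. Dancer, Wang and Zhang [DWZ] proved convergence of the dynamics to equilibrium for large $\kappa$, under nondegeneracy conditions on the limit problem.

To my knowledge, the converse problem for $k\geq3$ on general domains has remained open.

### Setting

Fix an open set $\Omega$, possibly disconnected and nonsmooth, and open sets $\Omega_n$ such that:

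* **(D1)** every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$;
* **(D2)** if $n_m\to\infty$, every weak $H^1$ limit of functions $\phi_m\in H^1_0(\Omega_{n_m})$ lies in $H^1_0(\Omega)$.

This includes $\Omega_n\equiv\Omega$. It also includes the domains of [CF], where $\Omega$ is the union of the balls.

Fix $U\in\mathcal S(\Omega)$ that does not vanish identically on any component of $\Omega$, and fix $R>\|U\|_\infty:=\max_i\|U_i\|_\infty$. Put
$$\omega_i=\{U_i>0\},\qquad \Gamma=\Omega\setminus\bigcup_i\omega_i,\qquad q=\sum_i1_{\omega_i}\,\partial_sf_i(x,U_i).$$
If $\Gamma\neq\emptyset$, we also assume $f_i\in C^1(\Omega\times[0,\infty))$.

Suppose that on a ball $O\Subset\Omega$ all components of $U$ vanish except possibly $U_i$ and $U_j$, where $i\neq j$. Then $U_i-U_j=\hat U_i=-\hat U_j$ has bounded Laplacian in $O$, so it is $C^1$. We call $O$ *regular* if this function has no critical zero in $O$, and we set $\sigma_O=\operatorname{sgn}(U_i-U_j)$. The *singular set* $Z\subset\Gamma$ consists of the points lying in no regular ball. Define
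$$\mathcal H=\{\psi\in L^2(\Omega):\ |\psi|\in H^1_0(\Omega),\ \ \sigma_O\psi\in H^1_{loc}(O)\text{ for every regular }O\}.$$

In §2 we show that the form $\int_{\Omega\setminus\Gamma}|\nabla\psi|^2$ on $\mathcal H$ defines a self-adjoint operator $A$ with compact resolvent. It is the Laplacian with a change of sign across each interface, familiar from spectral partitions [BCCM]. Set
$$L_U=A-q,\qquad\text{with eigenvalues }\mu_1\le\mu_2\le\cdots,\qquad \mu_0:=-\infty .$$
We call $U$ *nondegenerate* if $\ker L_U=0$. If $\Gamma=\emptyset$, then $L_U$ is the Dirichlet operator $-\Delta-q$. If $k=2$, it is unitarily equivalent to that operator.

### Results

**Theorem 1 (existence and uniqueness).** Let $U$ be nondegenerate. There is $\delta>0$ such that, for all sufficiently large $\kappa$ and $n$ (independently of each other), the set
$$\{u:\ \|u-U\|_2\le\delta,\ \|u\|_\infty\le R\}$$
contains exactly one solution $u^{\kappa,n}$ of (LV) on $\Omega_n$, and exactly one element $U^n$ of $\mathcal S(\Omega_n)$. Strongly in $H^1$, we have $u^{\kappa,n}\to U^n$ as $\kappa\to\infty$, and $u^{\kappa,n},U^n\to U$ as $\kappa,n\to\infty$.

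If $\Omega_n$ is connected and $U_i\not\equiv0$, the strong maximum principle gives $u_i^{\kappa,n}>0$.

The linearization of (LV) at $u$ is the non-self-adjoint Dirichlet operator
$$(\mathcal A_uv)_i=-\Delta v_i-\partial_sf_i(x,u_i)v_i+\kappa\sum_ja_{ij}(u_jv_i+u_iv_j).$$

**Theorem 2 (spectrum).** Let $\kappa_m,n_m\to\infty$. Let $u^m$ be uniformly bounded solutions of (LV) on $\Omega_{n_m}$ with $\kappa=\kappa_m$, and suppose $u^m\to U$ in $L^2$. Let $\mu_p<\Lambda<\mu_{p+1}$ for some $p\geq0$. Then, for large $m$, the operator $\mathcal A_{u^m}$ has exactly $p$ eigenvalues in $\{\operatorname{Re}\lambda\le\Lambda\}$, counted with algebraic multiplicity. They converge to $\mu_1,\dots,\mu_p$.

Thus $u^{\kappa,n}$ is hyperbolic for large $\kappa,n$, and its number of unstable eigenvalues is the Morse index of $L_U$. It is linearly stable exactly when $\mu_1>0$, and then the spectral gap is uniform in $\kappa$ and $n$.

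Let $J(V)=\sum_i\int\big(\tfrac12|\nabla V_i|^2-\int_0^{V_i}f_i(x,s)\,ds\big)$.

**Theorem 3 (degenerate minimizers).** Suppose that some $H^1$ neighbourhood of $U$, in the set of segregated $V\in H^1_0(\Omega)^k$ with $\|V\|_\infty\le R$, contains no other element of $\mathcal S(\Omega)$, and that $J\ge J(U)$ on it. Then, for all large $\kappa,n$, (LV) has solutions on $\Omega_n$ that converge to $U$ in $H^1$ as $\kappa,n\to\infty$.

**Corollary 4 (chambers and corridors).** Let $\Omega$ be a finite union of domains $Q_\alpha$ with disjoint closures. Assign a species $i(\alpha)$ to each chamber, and let $\phi_\alpha\in H^1_0(Q_\alpha)$ be a bounded positive solution of $-\Delta\phi=f_{i(\alpha)}(x,\phi)$. Put $U_i=\sum_{i(\alpha)=i}\phi_\alpha$.

1. If all $\phi_\alpha$ are nondegenerate, Theorem 1 applies. The number of unstable eigenvalues of $u^{\kappa,n}$ is the sum of the Morse indices of the $\phi_\alpha$.
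2. If, in addition, $Q_\alpha\subset\Omega_n$ and $Q_\alpha$ is a union of balls of a fixed radius, then $U^n_j=0$ in $Q_\alpha$ for $j\ne i(\alpha)$ and large $n$.
3. If each $\phi_\alpha$ is a local minimizer of its energy and an isolated solution in $H^1_0(Q_\alpha)$, then Theorem 3 applies.

Parts 1 and 2 contain the conclusions of [CF] about (LV) and $\mathcal S(\Omega_n)$ for balls joined by corridors. The bound by $R$ is no restriction there, since their subcritical growth condition turns $H^1$ bounds into $L^\infty$ bounds. So their solutions are in fact locally unique and linearly stable. Moreover, minimality can be dropped, or nondegeneracy can be weakened to isolation.

**Corollary 5 (every segregated state occurs).** Let $U$ be as in the Setting, possibly degenerate, and put $f_i^t=f_i+ts\,(U_i(x)^2-s^2)$. For all small $t>0$, the state $U$ is the limit as $\kappa\to\infty$ of solutions of (LV) on $\Omega$ with reaction terms $f_i^t$.

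**Scope.** Rescaling the densities covers unequal diffusion rates and all positive matrices with $a_{ij}a_{jl}a_{li}=a_{ji}a_{lj}a_{il}$. General asymmetric matrices and convergence rates are not treated, so those parts of [LT] are not subsumed.

**Methods and credit.** The use of Kato's inequality for this system, and of a finite-$\kappa$ version of the clean-up lemma of [CKL], goes back to [WZ, DWZ]. I claim no novelty for these tools, nor for the "at most one" assertion on a fixed smooth domain. The new results are existence in Theorems 1 and 3, the spectral convergence, and the uniformity in the domain. The proofs use no approximate solutions, so no description of the junctions is needed.

## 2. The singular set and the limit operator

**Proposition 6.** $\Gamma$ has measure zero, and $Z$ has zero $H^1$ capacity.

For optimal eigenvalue partitions this follows from Alper's theorem [A]. For general $f_i$ we give a direct proof, since the known bound $\dim Z\le N-2$ does not suffice. Steps 1–3 follow the frequency-pinching idea used in [A]. Step 4 replaces the Reifenberg-type argument by an entropy estimate.

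Assume $\Gamma\ne\emptyset$. For $x\in\Gamma$ set
$$H(r)=\int_{\partial B_r(x)}|U|^2,\qquad \mathcal N(r)=\frac r{H}\int_{\partial B_r(x)}U\cdot\partial_rU,\qquad d(r)=\frac1H\int_{\partial B_r(x)}|r\partial_rU-\mathcal NU|^2 .$$
We use the following results of Tavares and Terracini [TT, Theorems 1.1, 2.2 with its proof, and §§3–4]. They apply to $\mathcal S$ by [TT, §8].

* **(T1)** Locally uniformly in $x$ and for small $r$, we have $H>0$, $0\le\mathcal N\le C$, $(\log(r^{1-N}H))'=2\mathcal N/r$, and $\mathcal N'=2d/r+O(1)$.
* **(T2)** Normalized blow-ups at $x$ subconverge strongly in $H^1_{loc}$. Each limit $\bar U$ is nonzero and homogeneous of degree $\mathcal N(0+)\geq1$, and its components are harmonic where positive.
* **(T3)** $\dim\Gamma\le N-1$. Near a point with $\mathcal N(0+)=1$, the set $\Gamma$ is a $C^1$ hypersurface, and $|\nabla U|$ has a nonzero limit at that point.

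By (T3), $|\Gamma|=0$, and $\mathcal N(0+)>1$ on $Z$.

*Proof of Proposition 6.* **Step 1: a Dini estimate.** Put $I(x,r)=\int_{B_r(x)}|U|^2$ and
$$W(x,r)=\frac1{I(x,r)}\min_{c\in\mathbb R}\int_{B_r(x)}|(\xi-x)\cdot\nabla U-cU|^2\,d\xi .$$
By (T1), $H$ is increasing and $I(x,r)\simeq rH(r)$. Also $I(x,s)\le C(s/r)^\nu I(x,r)$ for $r\le s\le r_0$, with some $\nu\ge2$. Finally, $\int_0^{r_0}(d/r+|\mathcal N'|)\,dr\le C$. Choosing $c=\mathcal N(r)$ gives
$$W(x,r)\le\frac Cr\int_0^r\big(d(s)+|\mathcal N(s)-\mathcal N(r)|^2\big)ds\le\frac Cr\int_0^r\big(d(s)+s|\mathcal N'(s)|\big)ds .$$
By Fubini's theorem, locally uniformly in $x\in\Gamma$,
$$\int_0^{r_0}W(x,r)\,\frac{dr}r\le C.\tag{1}$$

**Step 2: two nondegenerate directions.** Consider the quadratic form on $\mathbb R^N$
$$\mathcal Q_{x,r}(e)=\frac1{I(x,r)}\min_c\int_{B_r(x)}|r\,\partial_eU-cU|^2 .$$
Let $x\in Z$ and let $\bar U$ be a blow-up at $x$. If $\partial_e\bar U=c\bar U$ on $B_1$, homogeneity forces $\partial_e\bar U=0$. Such $e$ form a space of dimension at most $N-2$. Otherwise $\bar U$ would depend on one variable and have degree one.

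Hence the second largest eigenvalue of $\mathcal Q_{x,r}$ has positive lower limit as $r\to0$. So $Z$ is a countable union of compact sets $E$, on each of which this eigenvalue is bounded below uniformly for $r\le r_0(E)$. Fix such an $E$, with $r_0$ small enough for Step 1. Redefine $W(x,r)=1$ for $r>r_0/2$.

**Step 3: flatness.** For $x\in E$, $z\in\mathbb R^N$ and $r\le r_0$, put
$$\varrho=r+2|x-z|,\qquad \varepsilon_r(x,z)=(\varrho/r)^\nu\, W(x,\varrho).$$
We claim that there is an orthogonal projection $\pi$ of rank two, depending only on $z$ and $r$, such that
$$|\pi(x-y)|^2\le Cr^2\big(\varepsilon_r(x,z)+\varepsilon_r(y,z)\big)\qquad\text{for all }x,y\in E.\tag{2}$$
Let $z'$ be a point of $E$ nearest to $z$, and let $\pi$ project onto the top two eigendirections of $\mathcal Q_{z',r}$.

If $\varrho>r_0/2$ for $x$ or for $y$, then (2) holds because $E$ is bounded and $\nu\ge2$. Otherwise $B_r(z')\subset B_\varrho(x)\subset B_{2\varrho}(z')$, so
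$$\min_c\int_{B_r(z')}|(\xi-x)\cdot\nabla U-cU|^2\le C\varepsilon_r(x,z)\,I(z',r),$$
and likewise for $y$. Subtracting the two functions under the integrals gives $\mathcal Q_{z',r}((x-y)/r)\le C(\varepsilon_r(x,z)+\varepsilon_r(y,z))$. This proves (2).

**Step 4: entropy.** Suppose $E$ has positive capacity. Then it carries a probability measure $\mu\in H^{-1}(\mathbb R^N)$. Let $\gamma_t$ be the Gaussian density with covariance $t\,\mathrm{Id}$, and put $p_t=\gamma_t*\mu$. By Plancherel's theorem,
$$\int_0^1\|p_t\|_2^2\,dt\le C\|\mu\|_{H^{-1}}^2<\infty.\tag{3}$$

Let $\Sigma_t(z)$ be the covariance matrix of the probability measure $\gamma_t(z-x)\,d\mu(x)/p_t(z)$. Differentiation gives
$$\nabla^2\log p_t=-t^{-1}\mathrm{Id}+t^{-2}\Sigma_t .$$
Let $\beta_t(z)$ be the sum of the two smallest eigenvalues of $\Sigma_t(z)$, and put $\beta(t)=\int\beta_tp_t\,dz$. We have $\beta_t(z)\le\operatorname{tr}(\pi\Sigma_t(z))$. Average (2), with $r=\sqrt t$, over $x$ and $y$ with respect to the above probability measure, and then integrate against $p_t(z)\,dz$. This gives
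$$\beta(t)\le Ct\iint(1+2|\xi|)^\nu\,W\big(x,(1+2|\xi|)\sqrt t\big)\,\gamma_1(\xi)\,d\xi\,d\mu(x).$$
By (1), $\int_0^1W(x,\alpha\sqrt t)\,dt/t\le C(1+\log\alpha)$ for $\alpha\ge1$. Therefore $\int_0^{t_1}\beta(t)t^{-2}dt<\infty$, where $t_1=r_0^2$.

The entropy $h(t)=-\int p_t\log p_t$ satisfies the classical heat-flow identities
$$h'=\tfrac12\int p_t|\nabla\log p_t|^2\ge0,\qquad h''=-\tfrac12\int p_t|\nabla^2\log p_t|^2 .$$
Keep only the two smallest eigenvalues of $\Sigma_t$ and use $(1-s)^2\ge1-2s$. We obtain $-h''\ge t^{-2}-\beta(t)t^{-3}$. Hence
$$h(t_1)-h(t)\ge-\int_t^{t_1}(s-t)h''(s)\,ds\ge\log(1/t)-C .$$
Jensen's inequality now gives $\|p_t\|_2^2\ge e^{-h(t)}\ge c/t$, contradicting (3). ∎

**The space $\mathcal H$.** By Proposition 6, $H^1_0(\Omega)=H^1_0(\Omega\setminus Z)$. For $\psi\in\mathcal H$ we have $|\nabla\psi|=|\nabla|\psi||$ a.e. in $\Omega\setminus\Gamma$.

If $\psi,\psi'\in\mathcal H$, then $|\psi+\psi'|\in H^1(\Omega\setminus Z)$ is dominated by $|\psi|+|\psi'|\in H^1_0(\Omega\setminus Z)$. So it belongs to $H^1_0$, and $\mathcal H$ is a vector space. It is complete in the $H^1(\Omega\setminus\Gamma)$ norm. It contains $C_c^\infty(\Omega\setminus\Gamma)$, so it is dense in $L^2(\Omega)$. It embeds compactly in $L^2$, by Rellich's theorem applied to $|\psi|$ globally and to $\psi$ locally in each $\omega_i$. Thus $A$ is well defined and has compact resolvent.

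Finally, **elements with compact support in $\Omega\setminus Z$ are dense in $\mathcal H$.** Indeed, take $0\le\phi_m\in C_c^\infty(\Omega\setminus Z)$ with $\phi_m\to|\psi|$ in $H^1$, and put $\psi_m=\max(-\phi_m,\min(\psi,\phi_m))\in\mathcal H$. Then $|\psi-\psi_m|=(|\psi|-\phi_m)^+\to0$ in $H^1$.

## 3. The system with a source

Let $X=L^2(D)^k$ and $|v|_1=\sum_i|v_i|$. Let $\mathbb B_\delta$ be the open ball of radius $\delta$ about $U$ in $X$. Choose $M\ge1$ with $|\partial_sf_i|\le M$ for $0\le s\le R$, and set
$$P=-\Delta+M,\qquad \mathcal E(u,v)=\int\nabla u\cdot\nabla v+Mu\cdot v,\qquad\mathcal E(u)=\mathcal E(u,u).$$
With $\tau=\min(s^+,R)$, define $g_i(x,s)=f_i(x,\tau)+M\tau$, and write $g(u)=(g_i(x,u_i))_i$. Each $g_i$ is nondecreasing and $2M$-Lipschitz in $s$, and $0\le g_i\le 2M\tau$.

For sources with $0\le G_i\le2MR$, consider
$$Pu_i+\kappa u_i\sum_ja_{ij}u_j=G_i,\qquad 0\le u_i\in H^1_0(\Omega_n).\tag{4}$$
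Since $a_{ij}$ is symmetric, solutions satisfy
$$Pu_i\le G_i,\qquad P\hat u_i\ge\hat G_i.\tag{5}$$
A segregated $V\in H^1_0(\Omega')^k$ satisfying (5) in an open set $\Omega'$ will be called a *segregated solution with source $G$*. If $\|V\|_\infty\le R$, then $V\in\mathcal S(\Omega')$ exactly when $V$ is a segregated solution with source $g(V)$.

For $0\le u_i\in H^1_0$, the first inequality in (5) gives $u_i\le2R$ and $\|u\|_{H^1}\le C_*$, uniformly in the domain. The zero extension of a nonnegative $H^1_0$ subsolution is again a subsolution. So, writing $\operatorname{av}$ for an average,
$$u_i(x)\le\operatorname{av}_{B_r(x)}u_i+Cr^2,\qquad \hat u_i(x)\ge\operatorname{av}_{B_r(x)}\hat u_i-Cr^2.\tag{6}$$
The first inequality holds for all balls in $\mathbb R^N$, and the second for balls in the domain. The first, with a small fixed $r$, gives $\delta_0>0$ such that
$$\|u-U\|_2\le\delta_0\ \Longrightarrow\ \|u\|_\infty<R.\tag{7}$$

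From now on, sequences indexed by $m$ come with parameters $\kappa_m,n_m\to\infty$. We often omit the index.

**Lemma 7 (limits).** Let $u^m$ solve (4) with $G^m\to G$ in $X$. Then a subsequence converges, weakly in $H^1$ and strongly in $X$, to a segregated solution $V$ on $\Omega$ with source $G$. If $G=g(V)$, the convergence is strong in $H^1$. If $V=U$, it is locally uniform in $\Omega$.

*Proof.* By (D2), $V\in H^1_0(\Omega)^k$. Testing (4) with $u_i$ gives $\kappa\int u_i^2u_j\le C$ for $j\ne i$, so $V$ is segregated. By (D1), the inequalities (5) pass to the limit. If $G=g(V)$, then
$$\limsup\mathcal E(u^m)\le\int G\cdot V=\int\hat G\cdot V\le\mathcal E(\hat V,V)=\mathcal E(V),$$
which gives strong convergence. The last claim follows from (6), the continuity of $U$, and the relations $u_i\ge(\hat u_i)^+$ and $U_i=(\hat U_i)^+$. ∎

The first two claims also apply to any constant sequence of domains.

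For segregated $V,Y\in H_0^1(D)^k$ and $\rho=|V-Y|_1$, we have
$$\mathcal E(\rho)=\mathcal E(V)+\mathcal E(Y)-2\mathcal E(\hat V,Y),\qquad \mathcal E(\hat V,Y)=\mathcal E(V,\hat Y).\tag{8}$$
To check this, work on the set where only $V_i$ and $Y_j$ can be nonzero. If $i=j$, then $\rho=|V_i-Y_i|$ and $\hat V\cdot Y=V_iY_i$. If $i\neq j$, then $\rho=V_i+Y_j$ and $\hat V\cdot Y=-V_iY_j$. The same computation holds a.e. for the gradients.

**Lemma 8 (comparison).** Let $K\subset D$ be measurable and let $\Omega'$ be open, with
$$4M\int_{D\setminus K}\phi^2\le\mathcal E(\phi)\qquad\text{for all }\phi\in H^1_0(\Omega').\tag{9}$$
Let $Y\in\mathcal S(\Omega')$ with $\|Y\|_\infty\le R$. If $V$ is a segregated solution on $\Omega'$ with source $G=1_Kg(Y)+1_{D\setminus K}g(V)$, then $V=Y$.

*Proof.* By (5) and (8),
$$\mathcal E(\rho)\le\int\big(G-\widehat{g(Y)}\big)\cdot V+\big(g(Y)-\hat G\big)\cdot Y .$$
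Work again where only $V_i$ and $Y_j$ can be nonzero. On $K$, the integrand is $0$ if $i=j$, and is $g_j(Y_j)V_i\le\frac M2\rho^2$ if $i\ne j$. Off $K$, it is respectively $(g_i(V_i)-g_i(Y_i))(V_i-Y_i)$ or $(g_i(V_i)+g_j(Y_j))(V_i+Y_j)$. Both are at most $2M\rho^2$.

By (9), $\mathcal E(\rho)\le\frac M2\|\rho\|_2^2+\frac12\mathcal E(\rho)$. Hence $\nabla\rho=0$, and so $\rho=0$. ∎

Call a sequence $0\le b^m\in L^\infty(D)^k$ *clean* if:

* $b^m\to U$ locally uniformly in $\Omega$; and
* $\kappa_mb^m_l\to0$ in $L^2_{loc}(O)$ whenever $O$ is a regular ball on which $U_l\equiv0$.

The average of two clean sequences is clean.

**Lemma 9 (clean-up).** Let $u^m\to U$ in $X$ solve (4) with $G^m\to g(U)$ in $X$. Suppose that $G_l^m\le2Mu_l^m$ for all $l$ outside a fixed compact set $K\subset\Omega\setminus\Gamma$. Then $(u^m)$ is clean.

*Proof.* Local uniform convergence follows from Lemma 7.

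*Inside $\omega_i$.* Let $l\ne i$ and $\chi\in C_c^\infty(\omega_i)$. For large $m$, we have $u_i\ge c>0$ on the support of $\chi$. Testing the $l$-th equation with $\kappa u_l\chi^4$ gives
$$\|\kappa u_l\chi^2\|_2\le C\big\|4u_l|\nabla\chi|^2+G_l\chi^2\big\|_2\to0 .$$

*Near $x_0\in\Gamma\setminus Z$.* Let $i,j$ be the two species meeting at $x_0$. Put
$$w=u_i-u_j,\qquad \zeta=\sum_{l\ne i,j}u_l,\qquad p=|\nabla(U_i-U_j)(x_0)|>0.$$
In a fixed neighbourhood of $x_0$ disjoint from $K$, (4) and (5) give
$$-\Delta(w-\zeta)\ge-C_0,\qquad-\Delta(w+\zeta)\le C_0,\qquad-\Delta\zeta\le(M-c\kappa|w|)\zeta.\tag{10}$$
It suffices to show that $\zeta\le C\kappa^{-4/3}$ near $x_0$.

We choose small constants $\theta,\varepsilon,r_0$, in this order, and then a large constant $\Lambda_0$. Fix $x\in B_{r_0}(x_0)$ and put $r_s=\theta^sr_0$ for $s=0,1,\dots$. Consider the statement that, for some affine function $\ell_s$,
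$$|w-\ell_s|\le\varepsilon2^{-s}r_s\quad\text{and}\quad\zeta\le\varepsilon\theta^{3s+2}r_s\qquad\text{on }B_{r_s}(x).\tag{$H_s$}$$
Let $\ell_0$ be the first-order Taylor polynomial of $U_i-U_j$ at $x_0$. Then $(H_0)$ holds, uniformly in $x$, if $r_0$ is small and $m$ is large. Assume that $(H_s)$ holds and that $\kappa r^3\ge\Lambda_0$, where $r=r_s$. We prove $(H_{s+1})$.

Let $\eta$ be harmonic in $B_r(x)$ with boundary values $w-\ell_s$. Require $C_0r_0\le\varepsilon\theta^2$. By (10) and the maximum principle,
$$|w-\ell_s-\eta|\le\sup_{B_r}\zeta+C_0r^2\le2\theta^2\varepsilon2^{-s}r .$$
Define $\ell_{s+1}$ by adding to $\ell_s$ the first-order Taylor polynomial of $\eta$ at $x$. Since $|\eta|\le\varepsilon2^{-s}r$, there is a dimensional constant $C_1$ with
$$|w-\ell_{s+1}|\le(C_1+2)\theta^2\varepsilon2^{-s}r\ \text{ on }B_{\theta r},\qquad|\nabla\ell_{s+1}-\nabla\ell_s|\le C_1\varepsilon2^{-s}.$$
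Take $(C_1+2)\theta\le\frac12$ and $4C_1\varepsilon\le p$. This gives the first half of $(H_{s+1})$, and keeps all slopes $|\nabla\ell_s|$ at least $p/2$.

Consequently $|w|\ge\varepsilon r$ in $B_r$ outside a slab of relative volume at most $C\varepsilon/p$. Testing the last inequality of (10) with a cutoff gives
$$\kappa\int_{B_{3r/4}}|w|\zeta\le Cr^{N-2}\sup_{B_r}\zeta.$$
Split the integral of $\zeta$ between the slab and its complement, and apply the mean value inequality. We obtain
$$\sup_{B_{r/2}}\zeta\le C\Big(\frac\varepsilon p+\frac1{\varepsilon\kappa r^3}+r^2\Big)\sup_{B_r}\zeta\le\theta^4\sup_{B_r}\zeta,$$
provided $\varepsilon,r_0$ are small and $\Lambda_0$ is large. This proves $(H_{s+1})$.

At the first $s$ with $\kappa r_s^3<\Lambda_0$, we get $\zeta(x)\le Cr_s^4\le C\kappa^{-4/3}$. ∎

## 4. The linearized system

For bounded $b\ge0$, consider
$$Pv_i+\sum_jF_{ij}=h_i,\qquad F_{ij}=\kappa a_{ij}(b_jv_i+b_iv_j)=F_{ji},\qquad v_i\in H^1_0(\Omega_n).\tag{11}$$
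The difference of two solutions $u,\tilde u$ of (4) solves (11) with $b=(u+\tilde u)/2$ and $h=G-\tilde G$.

We allow complex $v$. Put $h_i^*=\operatorname{Re}(h_i\bar v_i/|v_i|)$, with $h_i^*=0$ where $v_i=0$. Kato's inequality gives
$$P|v_i|+\kappa|v_i|\sum_ja_{ij}b_j\le\kappa b_i\sum_ja_{ij}|v_j|+h_i^*.\tag{12}$$
When we sum over $i$, the terms containing $\kappa$ cancel. Thus $\rho=|v|_1$ satisfies
$$\mathcal E(\rho)\le\int\rho\sum_ih_i^*.\tag{13}$$

Define $\iota:L^2(\Omega)\to X$ and $\Pi:X\to L^2(\Omega)$ by
$$\iota\psi=(1_{\omega_i}\psi)_i,\qquad\Pi h=\sum_i1_{\omega_i}\hat h_i .$$
Then $\Pi\iota$ is the identity.

**Proposition 10.** Let $(b^m)$ be clean, and let $v^m$ solve (11) with $h^m\rightharpoonup h^\infty$ in $X$. Then
$$v^m\to\iota(A+M)^{-1}\Pi h^\infty\qquad\text{strongly in }X .$$

*Proof.* It suffices to consider real functions and to argue along subsequences.

**Step 1: bounds.** By (13) and (D2), $\rho^m$ is bounded in $H^1$ and converges in $L^2(D)$ to some $\rho^\infty\in H^1_0(\Omega)$.

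Let $O$ be a regular ball on which $U_l\equiv0$, and let $0\le\chi\in C_c^\infty(O)$. Since $b$ is clean, $\int\chi\kappa b_l\rho\to0$. Testing (12) for the index $l$ with $\chi$ therefore gives
$$\int\chi\sum_j\kappa a_{lj}\big(b_j|v_l|+b_l|v_j|\big)\le\int|v_l||\Delta\chi|+C\|\chi\|_2+o(1),\tag{14}$$
with $C$ independent of $\chi$. In particular, for $l\ne i$, both $\kappa v_l$ and $F_{il}$ are bounded in $L^1_{loc}(\omega_i)$.

This step also holds for complex $v$, and it uses only an $L^2$ bound on the positive parts of the $h_i^*$.

**Step 2: compactness.** In $L^1_{loc}(\omega_i)$ we have $v_l\to0$ for $l\ne i$. Also $\Delta v_i$ is bounded in $L^1_{loc}(\omega_i)$, so $v_i$ is precompact there. Outside $\Omega$ we have $\rho^\infty=0$, and $|\Gamma|=0$. So a subsequence of $v^m$ converges a.e. in $D$.

Since $|v^m|_1$ converges in $L^2$, it follows that $v^m\to\iota\psi$ in $X$, for some $\psi$ with $|\psi|=\rho^\infty\in H^1_0(\Omega)$.

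**Step 3: the equation.** In $\omega_i$,
$$P\hat v_i=\hat h_i+\sum_{j,l\ne i}F_{jl}.$$
The last sum tends to zero in $L^1_{loc}(\omega_i)$ because $b$ is clean. Hence $P\psi=\Pi h^\infty$ in $\Omega\setminus\Gamma$.

Now let $O$ be a regular ball with species $i,j$. There
$$P(v_i-v_j)=h_i-h_j-\sum_{l\ne i,j}(F_{il}-F_{jl}),\qquad v_i-v_j\to\sigma_O\psi .$$
For $l\ne i,j$, Step 2 gives $v_l\to0$ in $L^2(O)$. So (14) yields $\limsup\int\chi(|F_{il}|+|F_{jl}|)\le C\|\chi\|_2$. Given $\phi\in C_c^\infty(O)$, take the infimum over $\chi\ge|\phi|$ to obtain
$$|\langle P(\sigma_O\psi),\phi\rangle|\le C\|\phi\|_2.$$
Thus $P(\sigma_O\psi)\in L^2(O)$. It follows that $\sigma_O\psi\in H^2_{loc}(O)$ and, since $|\Gamma|=0$, that $P(\sigma_O\psi)=\sigma_O\Pi h^\infty$ in $O$.

In particular $\psi\in\mathcal H$. By a partition of unity, the weak form of $(A+M)\psi=\Pi h^\infty$ holds against all elements of $\mathcal H$ with compact support in $\Omega\setminus Z$. These are dense by §2. ∎

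## 5. Proofs of the theorems

### Proof of Theorem 1

**Step 1: a fixed point map.** By Proposition 6 and the Sobolev inequality, there is a compact $K\subset\Omega\setminus\Gamma$ such that $8M\int_{D\setminus K}\phi^2\le\mathcal E(\phi)$ on $H^1_0(\Omega)$. By (D2) and Rellich's theorem, (9) then holds on $\Omega_n$ for large $n$.

For $z\in X$, let $Tz=T_{\kappa,n}z$ be the solution $u$ of (4) with
$$G=1_K\,g(z)+1_{D\setminus K}\,g(u).\tag{15}$$
We freeze the reaction term only on $K$, away from the interfaces, so that Lemma 9 applies.

A solution exists by Schauder's theorem, applied on $\{y\in X:0\le y_i\le2R\}$ to the map $y\mapsto u$ given by
$$\Big(P+\kappa\sum_ja_{ij}y_j\Big)u_i=1_Kg_i(z_i)+1_{D\setminus K}g_i(y_i).$$
Let $u,\tilde u$ be solutions for $z,\tilde z$, and put $\rho=|u-\tilde u|_1$. Then (13) and (9) give
$$\mathcal E(\rho)\le2M\int|z-\tilde z|_1\,\rho+\tfrac12\mathcal E(\rho).$$
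So $T$ is well defined and Lipschitz, uniformly in $\kappa$ and $n$. Its range is bounded in $H^1_0(D)^k$, so $T$ is compact. By (7), its fixed points in $\overline{\mathbb B}_{\delta_0}$ are exactly the solutions of (LV) in that ball with $\|u\|_\infty\le R$.

Suppose $z^m\to U$ in $X$. By Lemma 7, every limit point $V$ of $Tz^m$ is a segregated solution with source $1_Kg(U)+1_{D\setminus K}g(V)$. Lemmas 8 and 9 now give
$$z^m\to U\quad\Longrightarrow\quad Tz^m\to U\text{ in }H^1,\text{ and }(Tz^m)\text{ is clean}.\tag{16}$$

**Step 2: a uniform lower bound.** Let $\Phi=\mathrm{Id}-T$. We claim that there are $c>0$ and $\delta\in(0,\delta_0]$ such that, for all large $\kappa$ and $n$,
$$\|\Phi z-\Phi\tilde z\|_2\ge c\|z-\tilde z\|_2\qquad\text{for all }z,\tilde z\in\overline{\mathbb B}_\delta.\tag{17}$$
If not, there are $\kappa_m,n_m\to\infty$ and $z^m\ne\tilde z^m$, both tending to $U$, such that
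$$y^m=\frac{z^m-\tilde z^m}{\|z^m-\tilde z^m\|_2},\qquad v^m=\frac{Tz^m-T\tilde z^m}{\|z^m-\tilde z^m\|_2}$$
satisfy $y^m-v^m\to0$ in $X$. The function $v^m$ solves (11) with the clean coefficients $b^m=(Tz^m+T\tilde z^m)/2$ and with
$$h_i^m=1_K\alpha^m_iy^m_i+1_{D\setminus K}\beta^m_iv^m_i .$$
Here $\alpha_i^m,\beta_i^m\in[0,2M]$ are difference quotients of $g_i$, set equal to $M+q$ where the denominator vanishes. They converge to $M+q$ in measure on $\omega_i$, since $0<U_i<R$ there.

The sequence $h^m$ is bounded in $X$. By Proposition 10, along a subsequence $v^m\to\iota\psi$ strongly. Hence $y^m\to\iota\psi$ and $\|\psi\|_2=1$. It follows that $h^m\to\iota((M+q)\psi)$. Proposition 10 then says that $(A+M)\psi=(M+q)\psi$, that is, $L_U\psi=0$. This contradicts nondegeneracy and proves (17).

**Step 3: existence and uniqueness for (LV).** By (17), $\Phi$ is an injective compact perturbation of the identity on $\overline{\mathbb B}_\delta$. By Schauder's invariance of domain theorem, $\Phi(\mathbb B_\delta)$ is open. By (17) again, $\Phi(\overline{\mathbb B}_\delta)$ is closed, and $\Phi(\partial\mathbb B_\delta)$ is at distance at least $c\delta$ from $\Phi U$.

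By connectedness, $\Phi(\mathbb B_\delta)$ contains the open ball of radius $c\delta$ about $\Phi U$. By (16), $\Phi U\to0$ as $\kappa,n\to\infty$. So $\Phi$ has exactly one zero $u^{\kappa,n}$ in $\overline{\mathbb B}_\delta$, and
$$\|u^{\kappa,n}-U\|_2\le c^{-1}\|\Phi U\|_2\to0 .$$
By (16), the convergence holds in $H^1$.

**Step 4: the segregated problem.** Fix a large $n$. Apply Lemma 7 on the fixed domain $\Omega_n$. Along some sequence $\kappa\to\infty$, the solutions $u^{\kappa,n}$ converge in $H^1$ to an element of $\mathcal S(\Omega_n)\cap\overline{\mathbb B}_\delta$ bounded by $R$.

Let $Y$ be any such element. Lemmas 7 and 8 on $\Omega_n$ give $T_{\kappa,n}Y\to Y$ as $\kappa\to\infty$. By (17),
$$\|u^{\kappa,n}-Y\|_2\le c^{-1}\|Y-T_{\kappa,n}Y\|_2\to0 .$$
Thus $Y=:U^n$ is unique, and the whole family converges to it, in $H^1$ by Lemma 7. Step 3 then gives $U^n\to U$ in $H^1$. ∎

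### Proof of Theorem 2

Enlarge $R$ so that $\|u^m\|_\infty\le R$. By Lemma 9 with $K=\emptyset$, the sequence $(u^m)$ is clean. Write $\mathcal A_m=\mathcal A_{u^m}$.

**Step 1: resolvents.** The equation $(\mathcal A_m+2M)v=y$ is (11) with $b=u^m$ and
$$h_i=y_i+(\partial_sf_i(x,u_i^m)-M)v_i .$$
Here $h_i^*\le|y_i|$. By (13) and the Fredholm alternative, $\mathcal R_m=(\mathcal A_m+2M)^{-1}$ exists and is uniformly bounded. We regard it as a compact operator on $X$, by restriction and zero extension.

Let $y^m\rightharpoonup y$. By Proposition 10, along subsequences $\mathcal R_my^m\to\iota\psi$ strongly, where $(A+M)\psi=\Pi y+(q-M)\psi$. Thus
$$\mathcal R_my^m\to\mathcal Ry,\qquad\mathcal R:=\iota(L_U+2M)^{-1}\Pi .$$
This holds for every weakly convergent sequence, and $\mathcal R$ is compact. Hence $\|\mathcal R_m-\mathcal R\|\to0$.

In the splitting $X=\operatorname{ran}\iota\oplus\ker\Pi$, the operator $\mathcal R$ is $(L_U+2M)^{-1}\oplus0$. Norm convergence implies convergence of the Riesz projections. So, in bounded subsets of $\mathbb C$, the eigenvalues of $\mathcal A_m$ converge to those of $L_U$ with algebraic multiplicity.

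**Step 2: no eigenvalues escape to infinity in the half-plane.** Suppose that $\mathcal A_mv^m=\lambda_mv^m$, with $\|v^m\|_2=1$, $\operatorname{Re}\lambda_m\le\Lambda$ and $|\lambda_m|\to\infty$. Then (11) holds with $h_i^*\le(2M+\operatorname{Re}\lambda_m)|v_i|$. By (13), $\operatorname{Re}\lambda_m\ge-M$.

Step 1 of Proposition 10 applies. It shows that, along a subsequence:

* $|v^m|_1$ converges in $L^2$ to a nonzero element of $H^1_0(\Omega)$;
* $v_l\to0$ in $L^1_{loc}(\omega_i)$ for $l\ne i$;
* $e_m:=(-\Delta-\lambda_m)v_i$ is bounded in $L^1_{loc}(\omega_i)$.

Since $|\arg\lambda_m|\to\pi/2$, scaling shows that the decaying fundamental solution $E_m$ of $-\Delta-\lambda_m$ on $\mathbb R^N$ satisfies
$$\|E_m\|_1\le C|\lambda_m|^{-1},\qquad\|\nabla E_m\|_1\le C|\lambda_m|^{-1/2}.$$
For $\chi\in C_c^\infty(\omega_i)$, it follows that
$$\chi v_i=E_m*\big(\chi e_m+v_i\Delta\chi-2\operatorname{div}(v_i\nabla\chi)\big)\to0\quad\text{in }L^1 .$$
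So the limit of $|v^m|_1$ vanishes on every $\omega_i$, hence a.e. This contradiction completes the proof. ∎

### Proof of Theorem 3

Define $T$ by (15) with $K=D$, so that (9) is trivial. The set
$$S_2=\{z\in H^1_0(D)^k:\|z\|_{H^1}\le C_*\}$$
is compact and convex in $X$. It contains $U$ and the range of $T$.

**Step 1: the limiting iteration.** Call $V$ a *successor* of $z$ if $V$ is a segregated solution on $\Omega$ with source $g(z)$. By Lemma 7, every $z$ has a successor. The relation is closed in $X\times X$, and all successors lie in $S_2$.

By Lemma 8, the only successor of $U$ is $U$. So, as $z\to U$ in $X$, the successors of $z$ tend to $U$. They do so strongly in $H^1$, by the computation in Lemma 7.

Let $z\in H^1_0(\Omega)^k$ be segregated, with successor $V$, and suppose both are bounded by $R$. By (8), (5) and the monotonicity of $g_i$,
$$\tfrac12\big(\mathcal E(|V-z|_1)+\mathcal E(V)-\mathcal E(z)\big)=\mathcal E(V)-\mathcal E(\hat V,z)\le\int g(z)\cdot(V-z)\le\sum_i\int\!\!\int_{z_i}^{V_i}g_i(x,s)\,ds\,dx .$$
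That is,
$$J(V)+\tfrac12\mathcal E(|V-z|_1)\le J(z).\tag{18}$$

**Step 2: $U$ attracts nearby chains.** Let $\mathcal K$ be the set of successors of points of $S_2\cap\overline{\mathbb B}_{\varepsilon_0}$. It is compact in $X$. By Step 1, (7) and the hypotheses, we can choose $\varepsilon_0$ so small that, for every $V\in\mathcal K$ and every successor $V'$ of $V$:

* $V$ and $V'$ are bounded by $R$;
* $J(V')\ge J(U)$;
* $V'=V$ only if $V=U$.

By (18), $J>J(U)$ on $\mathcal K\setminus\{U\}$. By lower semicontinuity, $\inf_{\mathcal K\setminus\mathbb B_\varepsilon}J>J(U)$ for each $\varepsilon\in(0,\varepsilon_0]$.

Consider chains $z^0,z^1,\dots$ in which each term is a successor of the previous one. If $z^0$ is close to $U$, then $J(z^1)$ is below this infimum. By (18) and induction, there is $\eta(\varepsilon)\in(0,\varepsilon)$ such that every chain starting in $S_2\cap\overline{\mathbb B}_{\eta(\varepsilon)}$ stays in $\mathbb B_\varepsilon$.

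Fix $\varepsilon$, and put $r=\eta(\varepsilon)$ and $r'=\eta(r/4)$. By compactness and (18), each step from a point of $\mathcal K\setminus\mathbb B_{r'}$ lowers $J$ by at least a fixed amount. Since $J$ is bounded on $\mathcal K$, every chain starting in $S_2\cap\overline{\mathbb B}_r$ enters $\mathbb B_{r'}$ within a fixed number $p$ of steps. From then on it stays in $\mathbb B_{r/4}$.

**Step 3: finite $\kappa$.** By Lemma 7, finite orbits of $T_{\kappa,n}$ in $S_2$ subconverge to chains as $\kappa,n\to\infty$. So, for large $\kappa$ and $n$,
$$T^j(S_1)\subset S_0\quad\text{for }p\le j\le2p-1,\qquad\text{where } S_1=S_2\cap\mathbb B_r,\quad S_0=S_2\cap\overline{\mathbb B}_{r/2}.$$

We now use Horn's theorem [H]. Let $S_0\subset S_1\subset S_2$ be convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ relatively open in $S_2$. Then any continuous $T:S_2\to S_2$ with the displayed property has a fixed point in $S_0$.

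By (7), for small $\varepsilon$ this fixed point solves (LV). Since $\varepsilon$ is arbitrary, we obtain solutions converging to $U$ in $X$. By Lemma 7 they converge in $H^1$. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 4.** Here $U\in\mathcal S(\Omega)$ and $\Gamma=\emptyset$. The operator $L_U$ is the direct sum of the Dirichlet linearizations at the $\phi_\alpha$. So Part 1 follows from Theorems 1 and 2.

*Part 3.* Let $V$ be segregated, bounded by $R$, and close to $U$. For $l\ne i(\alpha)$, the set $\{V_l>0\}\cap Q_\alpha$ has small measure. By the Faber–Krahn inequality,
$$\int_{Q_\alpha}|\nabla V_l|^2\ge2M\int_{Q_\alpha}V_l^2 .$$
So these components contribute nonnegative energy, and $J(V)\ge J(U)$.

If also $V\in\mathcal S(\Omega)$, then $-\Delta V_l\le MV_l$ forces $V_l=0$ in $Q_\alpha$. The remaining component solves the scalar equation there, and so equals $\phi_\alpha$. Thus Theorem 3 applies.

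*Part 2.* Write $Q=Q_\alpha$, $i=i(\alpha)$, $\zeta=\sum_{j\ne i}U_j^n$ and $s_n=\sup_Q\zeta$. Choose a small $r$ such that $Q$ is a union of balls of radius $r$, and the $3r$-neighbourhood of $Q$ meets no other chamber.

By (6), the supremum $\varepsilon_n$ of $\zeta$ on the $2r$-neighbourhood of $Q$ tends to zero. Also by (6), for large $n$ we have $\hat U^n_i\ge c_0>0$ on $B_{r/2}(y)$ whenever $B_r(y)\subset Q$.

In $Q$ we have $P\hat U_i^n\ge-2M\zeta$. So $\hat U_i^n+2s_n$ is a nonnegative supersolution of $P$ in $Q$. The Hopf barrier gives
$$\hat U_i^n+2s_n\ge c_1(r-|x-y|)\qquad\text{in }B_r(y),$$
with $c_1>0$ independent of $n$ and $y$. Hence $\zeta=0$ in $B_{r'}(y)$, where $r'=r-2s_n/c_1\ge r/2$.

On the annulus $r'<|x-y|<2r$ we have $\zeta\le\varepsilon_n$ and $-\Delta\zeta\le M\varepsilon_n$. A radial barrier gives $\zeta\le C\varepsilon_n(|x-y|-r')$ there. Taking the supremum over all balls $B_r(y)\subset Q$ yields $s_n\le C\varepsilon_ns_n$. So $s_n=0$ for large $n$. ∎

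**Proof of Corollary 5.** The function $U_i$ is locally Lipschitz, and it is $C^1$ in $\omega_i$. Hence $U_i^2\in C^1(\Omega)$, and $f^t$ satisfies our assumptions.

Since $f_i^t(x,U_i)=f_i(x,U_i)$, the state $U$ belongs to the class $\mathcal S(\Omega)$ for $f^t$. Its linearized operator is $L_U+2t|U|^2$. As $|U|>0$ a.e., the min–max principle shows that each eigenvalue is continuous and strictly increasing in $t$. So none vanishes for small $t>0$, and Theorem 1 applies. ∎

## References

[A] O. Alper, *On the singular set of free interface in an optimal partition problem*, Comm. Pure Appl. Math. 73 (2020).

[BCCM] G. Berkolaiko, Y. Canzani, G. Cox, J. L. Marzuola, *Stability of spectral partitions and the Dirichlet-to-Neumann map*, Calc. Var. PDE 61 (2022).

[CKL] L. A. Caffarelli, A. L. Karakhanyan, F.-H. Lin, *The geometry of solutions to a segregation problem for nondivergence systems*, J. Fixed Point Theory Appl. 5 (2009), 319–351.

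[CF] M. Conti, V. Felli, *Coexistence and segregation for strongly competing species in special domains*, Interfaces Free Bound. 10 (2008), 173–195.

[CTV] M. Conti, S. Terracini, G. Verzini, *A variational problem for the spatial segregation of reaction-diffusion systems*, Indiana Univ. Math. J. 54 (2005).

[DD] E. N. Dancer, Y. Du, *Competing species equations with diffusion, large interactions, and jumping nonlinearities*, J. Differential Equations 114 (1994).

[DG] E. N. Dancer, Z. Guo, *Uniqueness and stability for solutions of competing species equations with large interactions*, Comm. Appl. Nonlinear Anal. 1 (1994).

[DWZ] E. N. Dancer, K. Wang, Z. Zhang, *Dynamics of strongly competing systems with many species*, Trans. Amer. Math. Soc. 364 (2012), 961–1005.

[H] W. A. Horn, *Some fixed point theorems for compact maps and flows in Banach spaces*, Trans. Amer. Math. Soc. 149 (1970), 391–404.

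[LT] Z. Li, S. Terracini, *Multiple positive solutions near segregated profiles in Lotka–Volterra competition systems with asymmetric interactions*, arXiv:2611.33975 (2026).

[TT] H. Tavares, S. Terracini, *Regularity of the nodal set of segregated critical configurations under a weak reflection law*, Calc. Var. PDE 45 (2012), 273–317.

[WZ] K. Wang, Z. Zhang, *Some new results in competing systems with many species*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010), 739–761.
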